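\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Fourier sums along lacunary subsequences]{A short proof of the
$\log\log$ estimate for partial Fourier sums along lacunary subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2012 V.~Lie proved, by time-frequency analysis, that the partial Fourier sums
along a lacunary sequence $\{n_j\}_j$ satisfy
$\|\sup_j|S_{n_j}f|\,\|_{1,\infty}\le
C\|f\|_1\log\log(10+\|f\|_\infty/\|f\|_1)$.
We derive this inequality from the Calder\'on--Zygmund decomposition and
M.~Riesz's theorem on conjugate functions, with no tiles and no form of
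Carleson's theorem. The main point is to keep one family of stopping intervals
and to subtract a different mean value for each frequency $n_j$. We also give
complete proofs of the consequences, including almost everywhere convergence
in $L\log\log L\log\log\log L$.
\end{abstract}

\maketitle

\section{\bf Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of
Lie \cite{Lie} on the behavior near $L^1$ of the partial Fourier sums
$$S_nf=\sum_{|k|\le n}\hat f(k)\,e_k,\qquad e_\nu(x):=e^{2\pi i\nu x},$$
on $\TT=\R/\Z$, when $n$ runs through a \emph{lacunary} sequence. By this we
mean a sequence of positive integers with $n_{j+1}\ge\alpha n_j$ for some
$\alpha>1$ and all $j$.\footnote{It is enough to have this for large $j$, since
each individual $S_n$ maps $L^1$ to $L^\infty$.}

We begin with some history. For the full sequence of partial sums, almost
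everywhere convergence fails in $L^1$ (Kolmogorov \cite{Kol1}). It holds in
$L^2$ (Carleson \cite{Car}), in $L^p$ for $p>1$ (Hunt \cite{Hu1}) and in
$L\log L\log\log\log L$ (Antonov \cite{An}); a proof for $L\log L$ is announced
in the recent preprint \cite{OA}. For lacunary sequences the $L^2$ theorem is
much older and easier (Kolmogorov \cite{Kol2}), and the threshold lies much
closer to $L^1$. Konyagin \cite{Ko1} found divergent examples in every class
$\phi(L)$ with $\phi(u)=o(u\log\log u)$, and proposed the following.

\medskip
\noindent\textbf{Conjecture} (Konyagin \cite{Ko2})\textbf{.}
\emph{If $\{n_j\}_j$ is lacunary and $f\in L\log\log L(\TT)$, then
$S_{n_j}f\to f$ a.e., and
\begin{equation}\label{conj}
\big\|\sup_j|S_{n_j}f|\,\big\|_{1,\infty}\le C\,\|f\|_{L\log\log L}.
\end{equation}}

Up to a triple logarithm this was established by Do and Lacey \cite{DL} for
Walsh series and by Lie \cite{Lie} for Fourier series. Di Plinio \cite{DP1}
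simplified the Walsh argument, and observed that Lie's inequality \eqref{main}
below allows a quadruple logarithm in place of the triple one. Lie \cite{Lie2}
then showed that the quadruple logarithm is needed, so that \eqref{conj} fails
in general.

Here is the result we prove. It is the Main Theorem of \cite{Lie}, together
with Di Plinio's improvement.

\medskip
\noindent\textbf{Main Theorem.}
\emph{Let $\{n_j\}_j$ be lacunary. There is $C=C(\alpha)$ such that for every
nonzero $f\in L^\infty(\TT)$
\begin{equation}\label{main}
\big\|\sup_j|S_{n_j}f|\,\big\|_{1,\infty}\le
C\,\|f\|_1\,\log\log\Big(10+\frac{\|f\|_\infty}{\|f\|_1}\Big).
\end{equation}
Moreover:}

\emph{i) The Conjecture holds for $f=\chi_F$, uniformly over measurable
$F\subseteq\TT$.}

\emph{ii) For every $f\in L\log\log L\log\log\log L$ one has $S_{n_j}f\to f$
a.e., and
\begin{equation}\label{orl}
\big\|\sup_j|S_{n_j}f|\,\big\|_{1,\infty}\le
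C\,\|f\|_{L\log\log L\log\log\log L}.
\end{equation}
Both assertions remain true for $L\log\log L\log\log\log\log L$.}
\medskip

The proof in \cite{Lie} uses Fefferman's discretization of the Carleson
operator \cite{Fe}, two decompositions of the family of tiles, and the forest
estimates of \cite{Lie1}. We know of no earlier proof of \eqref{main} that
avoids this machinery. Ours follows the textbook proof of the weak $(1,1)$ bound
for the Hilbert transform, with one additional step, and is complete at the end
of Section 4.1. Its outline is closest to the Walsh argument of \cite{DP1}.
Section 5 compares the two and records the origin of each ingredient.

We write $\|u\|_{1,\infty}=\sup_{t>0}t\,|\{|u|>t\}|$ and
$\av{u}_I=|I|^{-1}\int_Iu$. The distance on $\TT$ is $d$, the center of an
interval $I$ is $x_I$, and $2I:=\{x\in\TT: d(x,x_I)\le|I|\}$. Constants implied
by $\lesssim$ depend at most on $\alpha$. In particular, they never depend on
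the exponent $p$.

\section{Reduction of the operator}

Put $S_*f:=\sup_j|S_{n_j}f|$. To prove \eqref{main} we make three reductions.

\begin{itemize}
\item We split the indices $j$ into residue classes modulo $m$, where
$\alpha^m\ge2$. Thus we may assume that
\begin{equation}\label{lac}
n_{j+1}\ge 2n_j\quad\text{for all }j.
\end{equation}

\item We split $f$ into the positive and negative parts of its real and
imaginary parts. The right side of \eqref{main} increases with both $\|f\|_1$
and $\|f\|_\infty$, so we may assume that $f\ge0$.

\item We express $S_n$ through the Riesz projection
$Pu:=\sum_{k\ge1}\hat u(k)e_k$. For real $u\in L^2(\TT)$,
\begin{equation}\label{SP}
S_nu=u-2\re\big(e_n\,P(e_{-n}u)\big).
\end{equation}
\end{itemize}

We need two classical facts about $P$. The first is M.~Riesz's theorem with the
usual order of growth of the constant (\cite[Ch.~VII]{Zyg}; see also
\cite{Pi}):\footnote{It is usually stated for the conjugate function
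$\tilde u$. One has $2Pu=u-\hat u(0)+i\tilde u$.} for an absolute constant $C_1$,
\begin{equation}\label{riesz}
\|Pu\|_p\le C_1\,p\,\|u\|_p,\qquad 2\le p<\infty.
\end{equation}
The second is that, if $u\in L^2(\TT)$ vanishes outside an interval $I$ and
$\int u=0$, then
\begin{equation}\label{tail}
|Pu(x)|\lesssim\frac{|I|\,\|u\|_1}{d(x,x_I)^2}
\qquad\text{for a.e. }x\notin2I.
\end{equation}
Indeed, away from $I$ the operator $P$ acts on $u$ by convolution with
$K(t)=\frac12(i\cot\pi t-1)$. Hence
$Pu(x)=\int_I[K(x-y)-K(x-x_I)]\,u(y)\,dy$ there, and
$|K'(t)|\lesssim d(t,0)^{-2}$.

\section{Decomposition of the function $f$}

Fix a bounded $f\ge0$ and a level $\la\ge\|f\|_1>0$. We decompose $f$ in two
steps. The first ignores the frequencies, and the second is carried out
separately for each of them.

\subsection{The Calder\'on--Zygmund decomposition}

Let $\I$ be the family of maximal dyadic intervals $I\subseteq[0,1)$ with
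$\av f_I>\la$, and put
$$\Omega:=\bigcup_{I\in\I}I,\qquad \Omega^*:=\bigcup_{I\in\I}2I.$$
Since $[0,1)\notin\I$, we have $\la<\av f_I\le2\la$ for $I\in\I$. Also,
$f\le\la$ a.e. outside $\Omega$, and
\begin{equation}\label{omega}
|\Omega^*|\le2|\Omega|\le 2\|f\|_1/\la.
\end{equation}
Write $f=g+b$ with $b:=\sum_{I\in\I}(f-\av f_I)\chi_I$. Then
\begin{equation}\label{cz}
0\le g\le2\la,\quad\|g\|_1=\|f\|_1,\quad\av b_I=0,\quad
\av{|b|}_I\le4\la\qquad(I\in\I).
\end{equation}

\subsection{The modulated decomposition}

In \eqref{SP} the projection is applied to $e_{-n_j}b$, which need not have
mean zero on the intervals of $\I$. We therefore subtract the means again. Set
$$c_{I,j}:=\av{e_{-n_j}b}_I,\qquad r_{I,j}:=(e_{-n_j}b-c_{I,j})\,\chi_I.$$
By \eqref{cz},
\begin{equation}\label{cr}
|c_{I,j}|\le4\la,\qquad\int r_{I,j}=0,\qquad\|r_{I,j}\|_1\le8\la|I|.
\end{equation}
We have $e_{-n_j}b=r_j+h_j$, where
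$$r_j:=\sum_{I\in\I}r_{I,j},\qquad h_j:=\sum_{I\in\I}c_{I,j}\,\chi_I.$$
Both series converge in $L^2$, as their terms are uniformly bounded and
disjointly supported. Since $b$ is real and vanishes outside $\Omega$,
\eqref{SP} gives
\begin{equation}\label{split}
S_*f\le S_*g+2\sup_j|Pr_j|+2\sup_j|Ph_j|
\qquad\text{a.e. on }\TT\setminus\Omega.
\end{equation}

\section{The proof of the Main Theorem}

We first prove \eqref{main}, and then deduce i) and ii).

\subsection{The case of bounded $f$}

We keep the assumptions and notation of Sections 2 and 3, and put
$$L:=\log\Big(10+\frac{\|f\|_\infty}{\la}\Big).$$

\begin{theorem}\label{dist}
There is an absolute constant $C_0$ such that, for every $p\ge2$,
\begin{equation}\label{disteq}
|\{S_*f>C_0\,p\,\la\}|\lesssim(1+e^{-p}L)\,\frac{\|f\|_1}{\la}.
\end{equation}
\end{theorem}

To obtain \eqref{main}, take $p=3\log\log(10+\|f\|_\infty/\|f\|_1)$. Then $p>2$,
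and $e^{-p}L\le1$ for every $\la\ge\|f\|_1$. Hence
$|\{S_*f>C_0p\la\}|\lesssim\|f\|_1/\la$ for these $\la$. For $\la<\|f\|_1$ the
same bound holds because $|\TT|=1$. Thus
$\|S_*f\|_{1,\infty}\lesssim p\,\|f\|_1$, which is \eqref{main}.

By \eqref{omega} and \eqref{split}, Theorem \ref{dist} follows, with
$C_0=3+8eC_1$, from the next three propositions.

\begin{proposition}\label{pg}
$|\{S_*g>3\la\}|\lesssim\|f\|_1/\la$.
\end{proposition}

\begin{proposition}\label{pr}
$|\{\sup_j|Pr_j|>\la\}\setminus\Omega^*|\lesssim|\Omega|$.
\end{proposition}

\begin{proposition}\label{ph}
$|\{\sup_j|Ph_j|>4eC_1p\la\}|\lesssim e^{-p}L\,|\Omega|$ for every $p\ge2$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{pg}]
This is Kolmogorov's argument \cite{Kol2}. The Fej\'er means satisfy
$0\le\sigma_ng\le2\la$, and
$S_ng-\sigma_ng=\sum_{|k|\le n}\frac{|k|}{n+1}\hat g(k)e_k$. By Chebyshev's
inequality, Parseval's identity and \eqref{lac},
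$$\la^2\,|\{S_*g>3\la\}|\le\sum_j\|S_{n_j}g-\sigma_{n_j}g\|_2^2
\le\sum_k|\hat g(k)|^2\sum_{j:\,n_j\ge|k|}\frac{k^2}{n_j^2}
\le\frac43\|g\|_2^2.$$
Finally, $\|g\|_2^2\le2\la\|f\|_1$ by \eqref{cz}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{pr}]
By \eqref{tail} and \eqref{cr}, for a.e. $x\notin\Omega^*$ and every $j$,
$$|Pr_j(x)|\le\sum_{I\in\I}|Pr_{I,j}(x)|
\lesssim\la\sum_{I\in\I}\frac{|I|^2}{d(x,x_I)^2}.$$
The right side does not depend on $j$, and its integral over
$\TT\setminus\Omega^*$ is at most $2\la|\Omega|$. Chebyshev's inequality
finishes the proof.
\end{proof}

For Proposition \ref{ph} we must show that, on a given interval $I$, only a few
of the $c_{I,j}$ can be large. We use a local, dual form of Zygmund's inequality
for lacunary series.

\begin{lemma}\label{zyg}
Let $I$ be an interval, and let $0\le\phi\le A$ on $I$, with $\av\phi_I=1$. Then
$$\sum_{j:\,n_j|I|\ge1}|\av{e_{-n_j}\phi}_I|^2\le4\log(3A).$$
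\end{lemma}

\begin{proof}
An affine change of variable preserves the moduli of the averages. We may
therefore take $I=[-\frac12,\frac12]$, with real frequencies $\nu_j$ satisfying
$\nu_1\ge1$ and $\nu_{j+1}\ge2\nu_j$. Fix $N$ and put
$$a_j:=\int_Ie_{-\nu_j}\phi,\qquad u_j:=\tfrac12\re(a_je_{\nu_j}),\qquad
R:=\prod_{j=1}^N(1+u_j).$$
Since $|u_j|\le\frac12|a_j|\le\frac12$, the Riesz product $R$ is positive on
$\R$. We have $\int_Iu_j\phi=\frac12|a_j|^2$, and $\log(1+u)\ge u-u^2$ for
$|u|\le\frac12$. Jensen's inequality for the probability measure $\phi\,dx$ on
$I$ now gives
\begin{equation}\label{jensen}
\frac14\sum_{j=1}^N|a_j|^2\le\int_I\phi\log R\le\log\int_I\phi R
\le\log\Big(A\int_IR\Big).
\end{equation}

It remains to check that $\int_IR\le3$. On expanding the product, we see that
$R-1$ is a linear combination of exponentials $e_\xi$, each of which satisfies
$|\xi|\ge\nu_k-\sum_{j<k}\nu_j\ge\nu_1\ge1$ for some $k$. The function
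$w(x)=(\frac{\sin\pi x}{\pi x})^2$ has Fourier transform $\max(1-|\xi|,0)$, and
$w\ge4/\pi^2>1/3$ on $I$. Hence $\int_IR\le3\int_\R Rw=3$.
\end{proof}

\begin{lemma}\label{coef}
For every $I\in\I$ we have $\sum_j|c_{I,j}|^2\lesssim\la^2L$.
\end{lemma}

\begin{proof}
Since $\av b_I=0$,
$$|c_{I,j}|=\big|\big\langle(e_{-n_j}-e_{-n_j}(x_I))\,b\big\rangle_I\big|
\le4\pi\la\,n_j|I|.$$
By \eqref{lac}, the terms with $n_j|I|<1$ thus contribute $O(\la^2)$.

For the other terms, write $b=\av f_I\,(\phi-1)$ on $I$, where
$\phi:=f/\av f_I\le\|f\|_\infty/\la$. We apply Lemma \ref{zyg} to $\phi$ and to
the constant $1$. As $\av f_I\le2\la$, these terms contribute $O(\la^2L)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{ph}]
By \eqref{cr} and Lemma \ref{coef},
$$\sum_j\|h_j\|_p^p=\sum_{I\in\I}|I|\sum_j|c_{I,j}|^p
\le(4\la)^{p-2}\sum_{I\in\I}|I|\sum_j|c_{I,j}|^2
\lesssim(4\la)^pL\,|\Omega|.$$
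Chebyshev's inequality and \eqref{riesz} then yield
\[
\sum_j|\{|Ph_j|>4eC_1p\la\}|\le(4e\la)^{-p}\sum_j\|h_j\|_p^p
\lesssim e^{-p}L\,|\Omega|.\qedhere
\]
\end{proof}

This proves Theorem \ref{dist}, and with it \eqref{main}.

\subsection{The general case}

From now on $f$ is complex valued and $\{n_j\}_j$ is any lacunary sequence. The
passage from \eqref{main} to ii) follows \cite{Lie} and \cite{DP1}, and is
included for completeness.

Put $\ell_1(t):=\log(e+t)$ and $\ell_{k+1}:=\ell_1\circ\ell_k$. Then
$\ell_k\ge1$, and $\ell_2(t)$ is comparable to $\log\log(10+t)$. Up to
equivalence, the norms of the three Orlicz spaces in the Main Theorem are
$$\|f\|_\Phi:=\inf\Big\{s>0:\int_\TT\Phi(|f|/s)\le1\Big\},$$
with $\Phi(t)$ equal to $t\ell_2(t)$, $t\ell_2(t)\ell_3(t)$ and
$t\ell_2(t)\ell_4(t)$ respectively.

For i), let $|F|>0$ and $s:=\|\chi_F\|_{L\log\log L}$, so that
$s=|F|\,\ell_2(1/s)$. Since $\ell_2(t\ell_2(t))\lesssim\ell_2(t)$, inequality
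\eqref{main} gives
$$\|S_*\chi_F\|_{1,\infty}\lesssim|F|\,\ell_2(1/|F|)
\lesssim|F|\,\ell_2(1/s)=s.$$
The convergence in i) is a special case of ii). As $\ell_4\le2\ell_3$, all of
ii) is contained in the following statement.

\begin{theorem}\label{orlicz}
Let $\Phi(t)=t\ell_2(t)\ell_4(t)$ and $\|f\|_\Phi<\infty$. Then
$\|S_*f\|_{1,\infty}\lesssim\|f\|_\Phi$, and $S_{n_j}f\to f$ a.e.
\end{theorem}

We use the log-convexity of $L^{1,\infty}$, due to Stein and N.~Weiss \cite{SW}
and to Kalton \cite{Ka}.

\begin{lemma}\label{kalton}
If $F_k\ge0$ and $w_k:=\|F_k\|_{1,\infty}$ for $k\ge1$, then
$$\Big\|\sum_kF_k\Big\|_{1,\infty}\lesssim\sum_kw_k\log(k+1).$$
\end{lemma}

\begin{proof}
Fix $t>0$, and put $t_k:=t/(k+1)^2$ and $G_k:=F_k\chi_{\{t_k<F_k\le t\}}$. Then
$$\int G_k\le t_k|\{F_k>t_k\}|+\int_{t_k}^t|\{F_k>s\}|\,ds
\le w_k\big(1+2\log(k+1)\big).$$
Note that $\sum_kt_k<2t/3$. So wherever $\sum_kF_k>t$, either some $F_k$ exceeds
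$t$ or $\sum_kG_k>t/3$. The set of such points has measure at most
$t^{-1}\sum_k(w_k+3\int G_k)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{orlicz}]
By homogeneity we may assume $\int\Phi(|f|)\le1$. Let $A_0:=0$, and for $k\ge1$
put
$$A_k:=\exp\exp(2^k),\qquad f_k:=f\chi_{\{A_{k-1}<|f|\le A_k\}},\qquad
m_k:=\|f_k\|_1.$$
Where $f_k\ne0$ we have $\ell_2(|f|)\ge2^{k-1}$ and
$\ell_4(|f|)\gtrsim\log(k+1)$. Therefore
$\sum_k2^km_k\log(k+1)\lesssim1$.

If $m_k\ge1/A_k$, then \eqref{main} gives
$\|S_*f_k\|_{1,\infty}\lesssim m_k\ell_2(A_k^2)\lesssim2^km_k$. If
$0<m_k<1/A_k$, it gives
$\|S_*f_k\|_{1,\infty}\lesssim m_k\ell_2(m_k^{-2})\lesssim m_k^{1/2}
\le A_k^{-1/2}$.
Since $f=\sum_kf_k$ in $L^1$, we have $S_*f\le\sum_kS_*f_k$. By
Lemma \ref{kalton},
$$\|S_*f\|_{1,\infty}\lesssim\sum_k\big(2^km_k+A_k^{-1/2}\big)\log(k+1)
\lesssim1.$$

For the convergence, let $Q$ be a trigonometric polynomial. Then
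$$\limsup_j|S_{n_j}f-f|\le S_*(f-Q)+|f-Q|,$$
so the left side has $L^{1,\infty}$ quasinorm $O(\|f-Q\|_\Phi)$. Because
$\Phi(2t)\lesssim\Phi(t)$, dominated convergence shows that $\|f-Q\|_\Phi$ can
be made arbitrarily small: truncate $f$, and then take a Fej\'er mean. Hence the
left side vanishes a.e.
\end{proof}

\section{Remarks}

1) The two logarithms in \eqref{main} have separate sources. By
Lemma \ref{coef}, each stopping interval carries in effect $O(L)$ frequencies,
and this gives the inner logarithm. By \eqref{riesz}, taking a maximum over $L$
Riesz projections of bounded functions costs a factor $\log L$, and this gives
the outer one. The relevant frequencies may vary from one interval to another.
That does no harm, because in $\sum_j\|h_j\|_p^p$ the sums over $j$ and $I$ can
be interchanged.

\medskip
2) The individual tools are known; the contribution of this paper is the way
they are combined.

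\begin{itemize}
\item The use of Zygmund's inequality on stopping intervals in this problem is
due to Do and Lacey \cite{DL}, and is also part of \cite{Lie}. Riesz products
are a classical route to inequalities of this type. For a related entropy proof
of Chang's lemma, a discrete analogue of Lemma \ref{zyg}, see \cite{IMR}.

\item In the Walsh case, Di Plinio \cite{DP1} balances a loss in $L^2$ against
an exponential distribution estimate, as we do in Proposition \ref{ph}. He
proves the exponential estimate with tiles. As in \cite{DL} and \cite{NOT}, he
projects onto all the relevant frequencies at once, which produces a single good
function and a single bad function. He identifies the contribution of the bad
function as the obstruction in the Fourier case. But $S_{n_j}$ needs cancellation
only at the frequencies $\pm n_j$. Once the decomposition is allowed to depend
on $j$, the bad parts have a common majorant (Proposition \ref{pr}), and the
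obstruction disappears.

\item The device of replacing a modulated function by its means over a
partition, and treating the means by exponential estimates for the Hilbert
transform, goes back to Carleson \cite{Car}. Hunt \cite{Hu2} used an exponential
estimate for the conjugate function, one frequency at a time, to bound the growth
of lacunary partial sums of integrable functions. Recently Fragkos, Krause and
Lacey \cite{FKL} combined a Calder\'on--Zygmund decomposition with a count of the
relevant modulations for a different operator, the lacunary purely quadratic
Carleson operator.
\end{itemize}

\medskip
3) The same proof gives a little more. Assume \eqref{lac}, and let $f\ge0$ be
bounded. If Jensen's inequality in \eqref{jensen} is applied to $R/\phi$ instead
of $R$, the bound in Lemma \ref{zyg} becomes $4\av{\phi\log(3\phi)}_I$. The bound
in Lemma \ref{coef} then becomes $\la\av{f\log(10+f/\la)}_I$, and
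\eqref{disteq} improves to
\begin{equation}\label{entropy}
|\{S_*f>C_0p\la\}|\lesssim
\int_\TT\frac f\la\Big(1+e^{-p}\log\Big(10+\frac f\la\Big)\Big),\qquad p\ge2.
\end{equation}
This holds for all $\la>0$, being trivial when $\la<\|f\|_1$.

Given $1<q\le2$, choose $p=2+\log\frac1{q-1}$. Then
$e^{-p}\log(10+t)\le11\,t^{q-1}$ for $t\ge1$. Apply \eqref{entropy} to
$f\chi_{\{f>\la\}}$, and the displayed inequality in the proof of
Proposition \ref{pg} to $f\chi_{\{f\le\la\}}$. The result is
$|\{S_*f>(C_0p+3)\la\}|\lesssim\la^{-q}\|f\|_q^q$. Truncation, Fatou's lemma and
the splittings of Section 2 now give
$$\|S_*f\|_{q,\infty}\lesssim\log\Big(e+\frac1{q-1}\Big)\|f\|_q,
\qquad f\in L^q(\TT),\quad 1<q\le2,$$
for every lacunary sequence. Di Plinio \cite{DP2} obtained this estimate by
adapting the time-frequency argument of \cite{Lie}.

\end{document}
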